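\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[numbers]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\MMS}{MMS}
\DeclareMathOperator{\TPS}{TPS}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}

\title{Sharp Maximin Share Guarantees\\from Ordinal Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how well the maximin shares of $n$ additive agents can be approximated when each agent ranks only her $k$ favorite goods out of $m$. For complete rankings, the optimal ratio was known to be within an additive constant of the harmonic number $H_n$. We prove that it is $H_n+e^{-\widetilde\Theta(n)}$: for large $n$, the harmonic bound cannot be attained, but it can be approached up to an almost exponentially small error. For every $k\ge n$, we determine the optimal ratio up to an additive error below one, and for the truncated proportional share we determine it exactly. One polynomial-time rule achieves all of these guarantees.
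\end{abstract}

\section{Introduction}\label{sec:intro}

When indivisible goods are divided among $n$ agents, a standard measure of what an agent deserves is her \emph{maximin share} (MMS)~\cite{Bud11}. This is the value she can secure by splitting the goods into $n$ bundles and keeping the worst one. If the agents report additive valuations, then each can be given a constant fraction of this share, though not always all of it~\cite{KPW18}.

Numerical values are harder to report than rankings, and a short list of favorites is easier still. \citet{HS21} therefore study rules that see only a ranking of each agent's $k$ best goods, but are judged by the hidden valuations. Say that such a rule has \emph{ratio} $\gamma$ if it always gives every agent a $1/\gamma$ fraction of her MMS. For $m$ goods and $k\ge n$, their main theorem on MMS places the optimal ratio between
\begin{equation}\label{eq:old}
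\frac{(m-n)H_n-(m-k)}{k}\qquad\text{and}\qquad \frac{m-n+1}{k-n+1}\cdot 2H_n,
\end{equation}
where $H_n=\sum_{j=1}^n 1/j$. For short lists, these bounds can differ by a factor of order $n$.

More is known about complete rankings. \citet{ABM16} show that no ratio below $H_n$ is achievable for all $m$. Recently, \citet{BFM26} lowered the upper bound from $2H_n$ to $H_{n-1}+2$, with a mechanism that is also truthful in expectation. Their construction starts from a fractional allocation with ratio $H_n$. Rounding that allocation directly, without regard for incentives, gives $H_n+1$, so we treat $H_n+1$ as the bound to beat. How much of this rounding loss is necessary? Can $H_n$ itself be achieved? And what is the right answer for short lists?

\subsection{Our Contribution}\label{sec:contrib}

Let $\rho(n,m,k)$ be the optimal ratio, and let $\rho_n=\sup_m\rho(n,m,m)$ be the optimal ratio for complete rankings. Table~\ref{tab:summary} compares our results with the earlier bounds.

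We first treat all $k\ge n$ (Theorem~\ref{thm:topk}); smaller $k$ was settled in~\cite{HS21}. We give a counting condition that characterizes the optimal ratio $\tau(n,m,k)$ for the truncated proportional share, a benchmark at least as large as the MMS. The number $\tau(n,m,k)$ and a rule attaining it can be computed in polynomial time, and $\tau(n,m,k)-1<\rho(n,m,k)\le\tau(n,m,k)$. We deduce that, uniformly in all three parameters,
\[
\rho(n,m,k)=\Theta\left(\frac{m-n+1}{k-n+1}\cdot H_h\right),\qquad\text{where } h=\min\{n,k-n+1\}.
\]
The hidden factor tends to $1$ as $h\to\infty$.

Our main result (Theorem~\ref{thm:complete}) concerns complete rankings. We show that $\rho_n\le H_n+1/2$ for every $n$, and that for all sufficiently large $n$,
\[
H_n+e^{-(1+o(1))n}\;\le\;\rho_n\;\le\;H_n+e^{-n/\ln^2 n}.
\]
Both inequalities come from arithmetic. Rounding can cause a loss only if a number $x\approx(m-n)/H_n$ is close to a multiple of most integers up to $n$. We prove that a number $x>n/2$ with this property must be almost exponentially large, and with that many goods the loss is negligible. Conversely, the Chinese remainder theorem produces an exponentially large $m$ for which some loss is forced.

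Finally, we consider social welfare (Theorem~\ref{thm:distortion}). A randomized version of our rule keeps the same guarantees and has the optimal distortion $n$. With complete rankings, a deterministic rule combines ratio $H_n+o(1)$ with the asymptotically optimal deterministic distortion $O(n^2)$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{llll}
\toprule
Setting & Earlier lower bound & Earlier upper bound & This paper\\
\midrule
Complete rankings, all $n$ & $H_n$ & $H_n+1$ & at most $H_n+\frac12$\\
Complete rankings, large $n$ & $H_n$ & $H_n+1$ & $H_n+e^{-\widetilde\Theta(n)}$\\
Top-$k$, $k\ge n$ & $\frac{(m-n)H_n-(m-k)}{k}$ & $\frac{m-n+1}{k-n+1}\,2H_n$ & in $(\tau-1,\tau]$\\
Top-$n$ & $\frac{(m-n)(H_n-1)}{n}$ & $(m-n+1)\,2H_n$ & $\frac{m-n}{3}+O(1)$\\
\bottomrule
\end{tabular}
\caption{The optimal MMS ratio of ordinal rules. The bound $H_n$ is from~\cite{ABM16}, the bound $H_n+1$ is implicit in~\cite{BFM26}, and the other earlier bounds are from~\cite{HS21}. The notation $\widetilde\Theta$ hides powers of $\ln n$.}
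\label{tab:summary}
\end{table}

\subsection{Related Work}\label{sec:related}

Our starting point is the method of \citet{ABM16} and \citet{HS21}, who build picking sequences by giving each pick a deadline. The valuations in our lower bounds also come from these papers. The former introduced them for complete rankings, and used integrality to show that $\rho_3\ge2>H_3$. The latter added the idea of making an agent's own unranked goods worthless to her. We add a matching way to distribute the goods that are not picked, and a sharp analysis of when the deadlines can be met.

Another line of work imposes further constraints. Besides~\cite{BFM26}, truthfulness in expectation is studied by \citet{MTW26}, who obtain a constant ratio by using cardinal information. We make no claim about incentives. \citet{HT26} consider online allocation with recourse. They show that fixed picking sequences are optimal among deterministic ordinal algorithms in their model, and study the best MMS factor through finite optimization problems, the first of which has value $1/H_n$.

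Our number-theoretic lemmas repeatedly use the fact that two nearby integers with a large common divisor are equal. Arguments of this kind, applied to the multiples of many integers that lie near a given number, appear in the work of \citet{Cro03} and \citet{Blo21} on unit fractions. We do not use their results.

\section{Model}\label{sec:model}

Write $[t]=\{1,\dots,t\}$. There are $n\ge2$ agents and a set $M$ of $m>n$ goods. Agent $i\in[n]$ has a nonnegative additive valuation $v_i$. She reports a \emph{top-$k$ ranking}, which lists her $k$ most valuable goods in order, with ties broken arbitrarily. We assume $n\le k\le m$ throughout. A valuation is \emph{consistent} with a ranking if it could have produced that ranking. A \emph{rule} maps the rankings to an \emph{allocation}, that is, a partition $(A_1,\dots,A_n)$ of $M$.

\begin{definition}[MMS]
The \emph{maximin share} $\MMS_i$ is the maximum of $\min_j v_i(P_j)$ over all partitions $(P_1,\dots,P_n)$ of $M$.
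\end{definition}

\begin{definition}[TPS~\cite{BEF22}]
The \emph{truncated proportional share} $\TPS_i$ is the largest $t\ge0$ such that $\sum_{g\in M}\min\{v_i(g),t\}=nt$.
\end{definition}

If $w_1\ge\dots\ge w_m$ are the values of the goods to agent $i$, then
\begin{equation}\label{eq:shares}
\MMS_i\le\TPS_i\le\frac1j\sum_{d>n-j}w_d\qquad\text{for every } j\in[n].
\end{equation}
The first inequality is due to \citet{BEF22}. The second holds because $t=\TPS_i$ satisfies $nt\le(n-j)t+\sum_{d>n-j}w_d$.

A rule has \emph{MMS ratio} $\gamma\ge1$ if $\gamma\, v_i(A_i)\ge\MMS_i$ for all rankings, all consistent valuations and all agents $i$. The \emph{TPS ratio} is defined in the same way. Let $\rho(n,m,k)$ and $\tau(n,m,k)$ be the least achievable MMS and TPS ratios, and put $\rho_n=\sup_m\rho(n,m,m)$ and $\tau_n=\sup_m\tau(n,m,m)$. By \eqref{eq:shares}, $\rho(n,m,k)\le\tau(n,m,k)$. A randomized rule must meet its guarantee in every realization, so randomization does not change these numbers.

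A \emph{picking sequence} is a list of agents who, in turn, take their favorite remaining good. The agent in position $d$ receives one of her top $d$ goods. Hence a sequence of length $k$ can be run using top-$k$ rankings.

We write $\|y\|$ for the distance from $y$ to the nearest integer. We use the prime number theorem, in the forms $\pi(t)\sim t/\ln t$ and $\ln\lcm(1,\dots,t)\sim t$, and Mertens' theorem that $\sum_{p\le t}1/p-\ln\ln t$ converges, where $p$ runs over primes.

\section{MMS with Top-$k$ Rankings}\label{sec:topk}

It is convenient to number the agents backwards, so that agent $j$ makes her first pick in position $n-j+1$. The following conditions describe how many goods she needs. In the second one, $s_j$ is her number of picks and $q_j$ is the number of leftover goods she receives.

\begin{definition}[Feasibility]
A number $\gamma\ge1$ is \emph{feasible} for $(n,m,k)$ if both of the following hold.
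\begin{itemize}
\item[(F1)] $\displaystyle\sum_{j=1}^n\ceil{\frac{1+r/j}{\gamma}}\le n+r$ for every $r\in\{0,\dots,k-n\}$.
\item[(F2)] There are integers $s_j\ge1$ and $q_j\ge0$ with $\sum_j s_j=k$ and $\sum_j q_j=m-k$ such that $\gamma s_j\ge1+(m-n-q_j)/j$ for every $j\in[n]$.
\end{itemize}
\end{definition}

For real $r\ge0$, define
\begin{equation}\label{eq:E}
E_\gamma(r)=\sum_{j=1}^n\left(\ceil{\frac{1+r/j}{\gamma}}-1\right)
=\bigl|\{(j,t)\in[n]\times\mathbb{Z}_{\ge1}: j(t\gamma-1)<r\}\bigr|.
\end{equation}
Then (F1) says that $E_\gamma(r)\le r$. Note that $E_\gamma(0)=0$.

\begin{theorem}\label{thm:topk}
Write $\rho=\rho(n,m,k)$, $\tau=\tau(n,m,k)$ and $h=\min\{n,k-n+1\}$.
\begin{itemize}
\item[(a)] $\tau$ is the least feasible number. Both $\tau$ and a rule with TPS ratio $\tau$ can be computed in time polynomial in $m$.
\item[(b)] $\tau-1+1/n\le\rho\le\tau$.
\item[(c)] We have
\[
\max_{\ell\in[n]}\frac{(m-n+1)H_\ell-(m-k)}{k-n+\ell}\;\le\;\rho\;\le\;\tau\;\le\;1+\frac{m-n}{k-n+1}\,H_h.
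\]
In particular, if $B=\frac{m-n+1}{k-n+1}H_h$, then $B/6\le\rho\le B+1$, and $\rho/B\to1$ uniformly as $h\to\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
We start by constructing the rule.

\begin{lemma}\label{lem:suff}
If $\gamma$ is feasible, then some rule has TPS ratio $\gamma$.
\end{lemma}
\begin{proof}
Take $s_j$ and $q_j$ from (F2). Define the \emph{demand} of agent $j$ at position $d\in[k]$ by
\[
f_j(d)=\max\left\{0,\ceil{\frac{d-n+j}{\gamma j}}\right\}\quad\text{for } d<k,\qquad f_j(k)=s_j.
\]
Since $q_j\le m-k$, condition (F2) gives $\gamma js_j\ge k-n+j$. Thus $f_j$ is nondecreasing, and $\gamma jf_j(d)\ge d-n+j$ for all $d\le k$.

The total demand at position $d$ is at most $d$. For $d=k$ this follows from (F2), and for $n\le d<k$ it is (F1). For $d<n$, the $d$ agents with $j>n-d$ have demand $1$ and the others have demand $0$.

For $t\in[s_j]$, give the $t$-th pick of agent $j$ the deadline $\min\{d:f_j(d)\ge t\}$, and sort all $k$ picks by deadline. At most $d$ picks have deadline at most $d$, so every deadline is met. The rule runs this picking sequence and then gives each agent $j$ any $q_j$ of the leftover goods.

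Fix agent $j$. Extend her reported ranking to all goods in order of value, and let $w_1\ge\dots\ge w_m$ be the values, with $w_{m+1}=0$. Let $a(d)$ be the number of her top $d$ goods that she receives. We claim that
\begin{equation}\label{eq:prefix}
\gamma j\,a(d)\ge d-n+j\qquad\text{for all } d\in[m].
\end{equation}
For $d\le k$, this holds because $a(d)\ge f_j(d)$. Let $d>k$. Then $a(d)\ge s_j$. She misses $m-s_j-q_j$ goods in total, so $d-a(d)\le m-s_j-q_j$. Using $\gamma j\ge1$ and (F2), we get
\[
\gamma j\,a(d)\ge\gamma js_j+a(d)-s_j\ge j+m-n-q_j+a(d)-s_j\ge d-n+j.
\]
This proves \eqref{eq:prefix}. Summation by parts and \eqref{eq:shares} now give
\begin{align*}
\gamma\,v_j(A_j)=\gamma\sum_{d=1}^m a(d)(w_d-w_{d+1})
&\ge\frac1j\sum_{d>n-j}(d-n+j)(w_d-w_{d+1})\\
&=\frac1j\sum_{d>n-j}w_d\ge\TPS_j.\qedhere
\end{align*}
\end{proof}

For the converse, we use the valuations of~\cite{ABM16,HS21}.

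\begin{lemma}\label{lem:nec}
Suppose that every agent reports $g_1\succ\dots\succ g_k$, and that a rule with MMS ratio $\gamma$ returns $A$. The agents can be renamed so that the following holds. Let $T$ be a set of $n+r$ goods, with $r\ge0$, that either is a prefix of the ranking or contains all ranked goods. Then, for every $j\in[n]$,
\[
\gamma\,|A_j\cap T|\ge1+\floor{r/j}.
\]
If the rule has TPS ratio $\gamma$, then $\gamma\,|A_j\cap T|\ge1+r/j$.
\end{lemma}
\begin{proof}
An agent may value $g_1,\dots,g_n$ at $1$ and everything else at $0$, in which case her MMS is $1$. So every agent receives one of these $n$ goods, and hence exactly one. Give the name $j$ to the agent who receives $g_{n-j+1}$.

Let agent $j$ value each of $g_1,\dots,g_{n-j}$ at $1+r/j$, each of the other $j+r$ goods in $T$ at $1$, and the remaining goods at $0$. This is consistent with her report, and $v_j(A_j)=|A_j\cap T|$. Keeping $g_1,\dots,g_{n-j}$ as singletons and splitting the other goods of $T$ evenly into $j$ bundles shows that $\MMS_j\ge1+\floor{r/j}$. Moreover, $t=1+r/j$ solves the equation that defines the TPS, so $\TPS_j\ge1+r/j$.
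\end{proof}

For the allocation in Lemma~\ref{lem:nec}, let $s_j$ and $q_j$ be the numbers of ranked and unranked goods in $A_j$. Let $T_j$ consist of all goods except the unranked goods in $A_j$. Then $|T_j|=n+(m-n-q_j)$ and $|A_j\cap T_j|=s_j$.

\medskip\noindent\emph{Part (a).}
Suppose that a rule has TPS ratio $\gamma$. Apply Lemma~\ref{lem:nec} to the prefix of length $n+r$, divide by $\gamma$, round up, and sum over $j$. This gives (F1). Applying the lemma to $T_j$ gives (F2). Together with Lemma~\ref{lem:suff}, this shows that the achievable TPS ratios are exactly the feasible numbers.

The number $m$ is feasible. Feasibility of $\gamma\ge1$ depends only on which of the inequalities $\gamma\ge(1+r/j)/s$ hold, where $j\in[n]$, $s\in[m]$ and $r\in\{0,\dots,m-n\}$. So $\tau$ is one of these polynomially many fractions. For each candidate, (F1) can be checked directly. Condition (F2) holds if and only if the minimum of
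\[
\sum_{j=1}^n\max\{0,\ceil{m-n+j-\gamma js_j}\}
\]
over positive integers $s_j$ with sum $k$ is at most $m-k$. Dynamic programming over the partial sums of the $s_j$ finds a minimizer in polynomial time.

\medskip\noindent\emph{Part (b).}
Apply Lemma~\ref{lem:nec} to a rule with MMS ratio $\rho$. Since $|A_j\cap T|\ge1$ and $r/j-\floor{r/j}\le1-1/n$, we get
\[
(\rho+1-1/n)\,|A_j\cap T|\ge1+r/j.
\]
As in part (a), it follows that $\rho+1-1/n$ is feasible.

\medskip\noindent\emph{Part (c).}
Put $R=m-n$ and $\kappa=k-n+1$, so that $1\le\kappa\le R+1$. For the upper bound, let $\lambda=RH_h/\kappa$ and $\gamma=1+\lambda$, and take $r\in[R]$. Since $t\gamma-1\ge t\lambda$, every pair counted in \eqref{eq:E} satisfies $jt<r/\lambda\le\kappa$. In particular, $j\le h$. Therefore
\[
E_\gamma(r)<\sum_{j=1}^h\frac{r}{j\lambda}=\frac{r\kappa}{R}\le r+1.
\]
As $E_\gamma(r)$ is an integer, (F1) follows. The case $r=R$ also gives $E_\gamma(R)\le\kappa-1=k-n$. We can thus choose integers $s_j\ge(1+R/j)/\gamma$ with sum $k$, and these satisfy (F2) for any choice of the $q_j$.

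For the lower bound, Lemma~\ref{lem:nec} applied to $T_j$ gives
\[
\rho s_j\ge1+\floor{\frac{R-q_j}{j}}\ge\frac{R+1-q_j}{j}\ge\frac{R+1}{j}-q_j.
\]
Sum over $j\le\ell$, and use $\sum_{j\le\ell}s_j\le k-(n-\ell)$ and $\sum_j q_j=m-k$. This yields the stated bound.

That bound implies $\rho\ge(R+1)(H_\ell-1)/(\kappa-1+\ell)$ for every $\ell\in[n]$. For $\ell=\max\{2,h\}$, we have $H_\ell-1\ge H_h/3$ and $\kappa-1+\ell\le2\kappa$, so $\rho\ge B/6$. For $\ell=\ceil{h/\ln h}$ and $h\to\infty$, we have $H_\ell-1=(1-o(1))H_h$ and $\kappa-1+\ell\le(1+1/\ln h)\kappa$, so $\rho\ge(1-o(1))B$. Finally, $\rho\le B+1$ and $B\ge H_h\to\infty$.
\end{proof}

The distribution of the leftover goods matters. For example, when $k=n$, every $s_j$ equals $1$, and (F2) asks that $q_j\ge m-n-j(\gamma-1)$. Adding the constraints for $j=1,2$ gives $\gamma\ge1+(m-n)/3$. The value $\gamma=1+\ceil{(m-n)/3}$ is feasible: the last picker takes about two thirds of the leftover goods, and the picker before her takes the rest. This gives the last row of Table~\ref{tab:summary}.

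\section{MMS with Complete Rankings}\label{sec:complete}

When $k=m$ and the number of goods is unrestricted, the additive error in Theorem~\ref{thm:topk} can be almost entirely removed.

\begin{theorem}\label{thm:complete}
With complete rankings, the following hold.
\begin{itemize}
\item[(a)] For all sufficiently large $n$, we have $\rho_n\le\tau_n\le H_n+e^{-n/\ln^2n}$.
\item[(b)] As $n\to\infty$, we have $\rho_n\ge H_n+e^{-(1+o(1))n}$. In particular, for large $n$ no rule guarantees a $1/H_n$ fraction of the MMS for every $m$.
\item[(c)] For every $n\ge2$, we have $\rho_n\le\tau_n\le H_n+1/2$.
\end{itemize}
The polynomial-time rule of Theorem~\ref{thm:topk} achieves both upper bounds.
\end{theorem}

\begin{proof}
Write $H=H_n$. When $k=m$, condition (F2) follows from the case $r=m-n$ of (F1). Hence, to prove $\tau_n\le\gamma$, it suffices to show that $E_\gamma(r)\le r$ for every positive integer $r$.

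\medskip\noindent\emph{Part (a).}
Let $n$ be large, $\e=e^{-n/\ln^2n}$ and $\gamma=H+\e$. We prove that
\begin{equation}\label{eq:real}
E_\gamma(r)\le r\qquad\text{for every real } r>0.
\end{equation}
Put $x=r/\gamma$ and $\delta=1/\gamma\le1/\ln n$. By \eqref{eq:E}, $E_\gamma(r)$ counts the pairs $(j,t)$ with $j(t-\delta)<x$.

First suppose that $x\le n/2$. Every such pair then has $t\le\ceil{n/2}$. Since $1/(t-\delta)\le1/t+2\delta/t^2$ for $\delta\le1/2$, we obtain
\[
E_\gamma(r)\le\sum_{t\le\ceil{n/2}}\frac{x}{t-\delta}\le x\left(H_{\ceil{n/2}}+4\delta\right)\le xH<r.
\]
Here we used that $H-H_{\ceil{n/2}}\to\ln2$ while $\delta\to0$.

Now suppose that $x>n/2$, and assume for contradiction that $E_\gamma(r)>r$. Consider the rounding errors
\[
\phi_j=\ceil{x/j+\delta}-1-x/j.
\]
Each is less than $\delta$, and their sum is $E_\gamma(r)-xH>\e x>0$. This has two consequences. First,
\begin{equation}\label{eq:xsmall}
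x<n\delta/\e\le n\,e^{n/\ln^2n}.
\end{equation}
Second, the positive errors total at most $n\delta$, so the negative errors total at most $n\delta$ in absolute value. Since $\|x/j\|\le|\phi_j|$,
\begin{equation}\label{eq:close}
\sum_{j=1}^n\|x/j\|\le\frac{2n}{\ln n}.
\end{equation}

We show that \eqref{eq:xsmall} and \eqref{eq:close} are incompatible. The first step turns approximate divisibility into exact divisibility of a nearby integer.

\begin{lemma}\label{lem:local}
For every sufficiently large integer $U$, there is an integer $W\ge U/\ln^3U$ with the following property. If a real number $y$ satisfies
\[
\sum_{u=1}^U\|y/u\|\le\frac{U}{\sqrt{\ln U}},
\]
then some integer $Y$ with $|Y-y|\le U/2$ is divisible by at least $0.9W$ of the integers in $[W]$.
\end{lemma}
\begin{proof}
Set
\[
K=\ceil{\ln^2U},\qquad D=\ceil{2\ln K},\qquad V=\floor{U/D},\qquad W=\floor{V/K}.
\]
Then $D=O(\ln\ln U)$, so $W\ge U/\ln^3U$. Let $\Lambda=\lcm(1,\dots,D)$, and let $\cQ$ be the set of primes up to $K$. For large $U$, the prime number theorem gives
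\[
\Lambda>K,\qquad |\cQ|=\Theta(K/D),\qquad 2^{|\cQ|/3}>U.
\]

For $j\in[V]$, let $z_j$ be an integer nearest to $y/j$. Call $j$ \emph{regular} if $\Lambda$ divides $z_j$, and let $I$ be the set of irregular $j\in[V]$. If $j\in I$, then some $t\le D$ does not divide $z_j$. So $y/j$ is at distance at least $1/2$ from every multiple of $t$, which means that $\|y/(jt)\|\ge1/(2D)$. We have $jt\le U$, and each integer arises as such a product from at most $D$ values of $j$. The hypothesis therefore gives
\[
|I|\le\frac{2D^2U}{\sqrt{\ln U}}=O\left(\frac{D^3V}{\sqrt{\ln U}}\right).
\]

Let $\omega(j)$ be the number of primes in $\cQ$ that divide $j$. Expanding the square shows that $\sum_{j\le V}\omega(j)^2\le V(H_K+H_K^2)=O(D^2V)$. By the Cauchy--Schwarz inequality, the number of pairs $(d,q)\in[W]\times\cQ$ with $dq\in I$ is at most
\[
\sum_{j\in I}\omega(j)=O\left(\frac{D^{5/2}V}{(\ln U)^{1/4}}\right).
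\]
There are $W|\cQ|=\Theta(V/D)$ pairs in all, so this is a fraction $o(1)$ of them. Call $d\in[W]$ \emph{typical} if $dq$ is regular for at least two thirds of the primes $q\in\cQ$. By Markov's inequality, at least $0.9W$ values of $d$ are typical when $U$ is large.

Fix a typical $d$. Whenever $dq$ is regular, the integer $dq\,z_{dq}$ is a multiple of $d\Lambda$ within distance $dK/2$ of $y$. As $\Lambda>K$, there is only one such multiple; call it $Y_d$. Thus $|Y_d-y|\le U/2$, and $Y_d$ is divisible by $d$ and by at least two thirds of the primes in $\cQ$.

If $d$ and $d'$ are both typical, then $Y_d-Y_{d'}$ is divisible by at least $|\cQ|/3$ distinct primes. Their product exceeds $U$, whereas $|Y_d-Y_{d'}|\le U$. Hence all the $Y_d$ are the same integer $Y$, and every typical $d$ divides it.
\end{proof}

The second step applies Lemma~\ref{lem:local} to $x/p$ for many large primes $p$, with $U$ only a power of $\ln n$, and shows that all these applications identify the same integer near $x$.

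\begin{lemma}\label{lem:global}
For all sufficiently large $n$, every real $x>n/2$ that satisfies \eqref{eq:close} is at least $\exp\bigl(n/(\ln n)^{1.9}\bigr)$.
\end{lemma}
\begin{proof}
Let $\ell=\ln n$. The interval $[\ell^{1.6},\ell^{1.8}]$ contains at least $(\ln\ell)/4$ powers of two. For each such power $U$, let $\cP_U$ be the set of primes in $(n/(2U),n/U]$. These sets are disjoint, their elements exceed $\sqrt n$, and $|\cP_U|\ge n/(3U\ell)$ by the prime number theorem.

An integer in $[n]$ has at most one prime factor above $\sqrt n$. So the products $pu$ with $p\in\cP_U$ and $u\in[U]$, taken over all $U$, are distinct elements of $[n]$. By \eqref{eq:close}, we can fix a $U$ with
\[
\sum_{p\in\cP_U}\sum_{u=1}^U\left\|\frac{x}{pu}\right\|\le\frac{8n}{\ell\ln\ell}.
\]
The inner sum averages at most $24U/\ln\ell$ over $p\in\cP_U$. Hence there is a set $\cP\subseteq\cP_U$ of at least $n/(6U\ell)$ primes for which it is at most $48U/\ln\ell$. Since $\ln U\le1.8\ln\ell$, this is at most $U/\sqrt{\ln U}$ for large $n$.

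For $p\in\cP$, apply Lemma~\ref{lem:local} to $y=x/p$ and multiply the resulting integer by $p$. We obtain a multiple $X_p$ of $p$ with $|X_p-x|\le pU/2\le n/2$ that is divisible by at least $0.9W$ of the integers in $[W]$. Here $W$ depends only on $U$.

We claim that $X_p=X_{p'}$ for all $p,p'\in\cP$. Consider the primes $q\in(W^{2/3},W]$. Their sets of multiples in $[W]$ are disjoint. By Mertens' theorem and $\pi(W)=o(W)$, these sets have total size
\[
\sum_q\floor{W/q}=(\ln(3/2)+o(1))W\ge0.3W.
\]
At most $0.2W$ integers in $[W]$ fail to be common divisors of $X_p$ and $X_{p'}$. If $q$ is not a common divisor, then neither is any multiple of $q$. So the primes $q$ that are common divisors contribute at least $0.1W$ to the sum. Each contributes at most $W^{1/3}$, so there are at least $0.1W^{2/3}$ of them. Since $W\ge U/\ln^3U$ and $U\ge\ell^{1.6}$, we have $W^{2/3}\ge\ell^{1.05}$ for large $n$. The product of these common prime divisors is thus at least $2^{0.1\ell^{1.05}}>n$. As $|X_p-X_{p'}|\le n$, the claim follows.

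The common value $X$ is positive because $x>n/2$, and every $p\in\cP$ divides it. Therefore
\[
x+\frac n2\ge X\ge\left(\sqrt n\right)^{n/(6U\ell)}=e^{n/(12U)}\ge e^{n/(12\ell^{1.8})},
\]
which proves the lemma for large $n$.
\end{proof}

For large $n$, Lemma~\ref{lem:global} contradicts \eqref{eq:xsmall}. This proves \eqref{eq:real} and part (a).

\medskip\noindent\emph{Part (b).}
We choose the number of goods so that the rounding errors accumulate. Let $n$ be large, and let $\cP$ now be a set of $\ceil{2H}$ primes in $(n/2,n]$. Put $\Pi=\prod_{p\in\cP}p$ and $L=\lcm(1,\dots,n)$. No $p\in\cP$ divides any other integer in $[n]$. Hence $L/\Pi$ is coprime to $\Pi$ and is divisible by every $j\in[n]\setminus\cP$. For the same reason, the integer $LH=\sum_jL/j$ is congruent to $L/p$ modulo each $p\in\cP$, and so it is coprime to $\Pi$.

For $p\in\cP$, let $a_p=\ceil{p/(2H)}\le n$. Then
\begin{equation}\label{eq:ap}
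\sum_{p\in\cP}\frac{a_p}{p}\ge1\qquad\text{and}\qquad p-Ha_p\ge\frac p2-H\ge1.
\end{equation}
By the Chinese remainder theorem, some $z_0\in[L]$ is divisible by $L/\Pi$ and satisfies $z_0\equiv-a_p\pmod p$ for all $p\in\cP$. Since $LH$ is coprime to $\Pi$, there is a $w\in\{0,\dots,\Pi-1\}$ such that $\Pi$ divides $\ceil{z_0H}+wLH$. Set
\[
z=z_0+wL\le L\Pi\qquad\text{and}\qquad r=\ceil{zH},
\]
so that $\Pi$ divides $r$. Define $t_j=z/j$ for $j\in[n]\setminus\cP$ and $t_p=(z+a_p)/p$ for $p\in\cP$. These are positive integers, and \eqref{eq:ap} gives $\sum_jt_j\ge zH+1>r$.

Take $m=k=n+r$ and a rule with MMS ratio $\gamma$. Lemma~\ref{lem:nec} with $T=M$ gives an allocation with $\gamma|A_j|\ge1+\floor{r/j}$ for all $j$. Since $\sum_j(t_j+1)>m$, some agent $j$ has $|A_j|\le t_j$. If $j\notin\cP$, then
\[
\gamma\ge\frac{1+\floor{r/j}}{t_j}\ge\frac{r+1}{z}\ge H+\frac1z.
\]
If $j=p\in\cP$, then $p$ divides $r$, and \eqref{eq:ap} gives
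\[
\gamma\ge\frac{1+r/p}{t_p}\ge\frac{p+zH}{z+a_p}=H+\frac{p-Ha_p}{z+a_p}\ge H+\frac{1}{z+n}.
\]
In both cases $\gamma\ge H+1/(L\Pi+n)$. Part (b) follows because $\ln L=(1+o(1))n$ and $\ln\Pi=O(\ln^2n)$.

\medskip\noindent\emph{Part (c).}
Let $\gamma=H+1/2$, and fix a positive integer $r$. Put $y=r/H$, and let $e_j$ be the number of integers $t\ge1$ with $j(t\gamma-1)<r$. Then
\[
E_\gamma(r)-r=\sum_{j=1}^n\left(e_j-\frac yj\right).
\]
The left side is an integer, so it suffices to show that the sum is less than $1$.

For $t\ge2$ we have $t\gamma-1\ge tH$. Thus $e_j\ge2$ implies $e_j<y/j$. The positive terms of the sum are therefore those with $e_j=1$ and $j>y$. Their indices form the set
\[
J=\left\{j\in[n]:y<j<\frac{yH}{H-1/2}\right\}.
\]
Since $H\ge3/2$, every $j\in J$ is less than $3y/2$, and so each positive term is less than $1/3$.

Write $J=\{a+1,\dots,a+s\}$, where $a=\floor{y}$ and $s\ge0$. For $1\le i\le s-2$, we have
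\[
a-i\ge2(a+1)-(a+s)>2y-\frac{3y}2=\frac y2.
\]
Hence $a-i\in[n]$ and $y/(a-i)<2$, which forces $e_{a-i}\le1$. By convexity, the terms with indices $a-i$ and $a+i$ add up to at most
\[
2-\frac{y}{a-i}-\frac{y}{a+i}\le2-\frac{2y}{a}\le0.
\]
At most two positive terms are left unpaired, so the sum is less than $2/3$.
\end{proof}

\section{Distortion}\label{sec:distortion}

We now check what these guarantees cost in welfare. Normalize the valuations so that $v_i(M)=1$. The \emph{distortion} of a rule is the worst-case ratio between the largest possible social welfare $\sum_iv_i(A_i)$ and the expected social welfare of the rule. \citet{HS21} prove two lower bounds that hold even with complete rankings, when the worst case ranges over all numbers of goods. Every randomized rule has distortion at least $n$, and every deterministic rule with a finite MMS ratio has distortion $\Omega(n^2)$. They match both using rules whose ratio is the upper bound in \eqref{eq:old}. Their two devices, permuting the agents at random and giving extra picks to the first picker, carry over to our rule.

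\begin{theorem}\label{thm:distortion}
The following hold.
\begin{itemize}
\item[(a)] For every $k\ge n$, some randomized rule has TPS ratio $\tau(n,m,k)$ and distortion at most $n$.
\item[(b)] For $k=m$ and sufficiently large $n$, some deterministic rule has TPS ratio $H_n+O((\ln n)/n)$ and distortion at most $n^2$.
\end{itemize}
\end{theorem}
\begin{proof}
No allocation has social welfare above $n$.

For (a), run the rule of Lemma~\ref{lem:suff} with $\gamma=\tau(n,m,k)$. Assign the agents to the $n$ roles uniformly at random, and split the leftover goods uniformly at random into sets of sizes $q_1,\dots,q_n$. Every realization keeps the TPS guarantee. Consider an agent with values $w_1\ge\dots\ge w_m$. For each $d\le k$, she makes pick $d$ with probability $1/n$ and then gains at least $w_d$. If $k<m$, then under every assignment of roles the leftover goods are worth at least $\sum_{d>k}w_d$ to her. Given an assignment in which she has role $j$, she receives an expected fraction $q_j/(m-k)$ of their value, and these fractions average to $1/n$. Her expected utility is thus at least $1/n$, so the expected social welfare is at least $1$.

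For (b), let $\gamma_0=H_n+e^{-n/\ln^2n}$, $\theta=n/(n-1)$ and $\gamma=\theta\gamma_0$. Since $t\gamma-1\ge\theta(t\gamma_0-1)$, equations \eqref{eq:E} and \eqref{eq:real} give
\[
E_\gamma(r)\le E_{\gamma_0}(r/\theta)\le r-r/n.
\]
For integers $r\ge0$, it follows that $E_\gamma(r)+\ceil{r/n}\le r$. Use the demands $\max\{0,\ceil{(d-n+j)/(\gamma j)}\}$ at all positions $d\le m$, and increase the demand of agent $n$ at position $n+r$ by $\ceil{r/n}$. The demands are still nondecreasing and total at most $d$ at position $d$. Schedule them as in Lemma~\ref{lem:suff}, and fill any remaining positions arbitrarily. Then \eqref{eq:prefix} holds, so the rule has TPS ratio $\gamma$. In addition, agent $n$ receives at least $d/n$ of her top $d$ goods for every $d$. Summation by parts shows that her utility, and hence the social welfare, is at least $1/n$.
\end{proof}

\section{Discussion}\label{sec:disc}

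With complete rankings, the optimal MMS ratio exceeds $H_n$ by a positive but almost exponentially small amount once $n$ is large. Our bounds place $-\ln(\rho_n-H_n)$ between $n/\ln^2n$ and $(1+o(1))n$, and its exact order remains open. The threshold on $n$ in our proof of Theorem~\ref{thm:complete}(a) is very large, and we have not tried to reduce it. It affects only the analysis: the rule is exactly optimal for the TPS at every $n$.

For given $n$, $m$ and $k$, we determine the MMS ratio only up to an additive error below one. It would be interesting to know whether it can be computed exactly in polynomial time. Another question is whether an ordinal rule that is truthful in expectation can achieve ratio $H_n+o(1)$.

\end{document}
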